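\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\mn{\medskip\noindent}

\title{The Spectral Threshold for the Contact Process on Finite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2005 Ganesh, Massouli\'e and Towsley \cite{GMT} proved that the contact process on a finite graph dies out quickly if $\lambda<1/\rho$, where $\rho$ is the largest eigenvalue of the adjacency matrix. The value $1/\rho$ is widely used as the epidemic threshold of a network, although it is known to be wrong on some graphs. We determine exactly when it is right. Along an arbitrary sequence of graphs, the extinction rate at $\lambda=(1+\ep)/\rho$ tends to 0 for every $\ep>0$ if and only if deleting the vertices whose degree is of order $\rho^2$ leaves $\rho$ asymptotically unchanged. In particular this holds whenever the maximum degree is $o(\rho^2)$. We also show that $1/\rho$ is the right order of magnitude on every graph. No regularity, expansion or randomness is assumed.
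\end{abstract}

\section{Introduction}

In the contact process on a graph, each vertex is either vacant or occupied by a particle. Particles die at rate 1 and give birth onto each vacant neighbor at rate $\lambda$. The model is due to Harris \cite{Harris}, and Liggett \cite{Lig99} is the standard reference. In the study of epidemics on networks it is called the SIS model.

Let $G$ be a graph with $n$ vertices and at least one edge. Write $A$ for its adjacency matrix, $\rho=\rho(G)$ for the largest eigenvalue of $A$, and $\Delta$ for the maximum degree, so that $\sqrt\Delta\le\rho\le\Delta$. Let $\xi_t$ be the process started with every vertex occupied, $\tau$ its extinction time, and $\xi^x_t$ the process started from $\{x\}$. Monotonicity gives $P(\tau>s+t)\le P(\tau>s)P(\tau>t)$. Hence the \emph{extinction rate}
\beq\label{rate}
\gamma(\lambda)=-\lim_{t\to\infty}\frac1t\log P(\tau>t)
\quad\hbox{exists, and}\quad P(\tau>t)\ge e^{-\gamma t}\ \hbox{ for all $t$.}
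\eeq
It lies in $(0,1]$, and it can only decrease when we raise $\lambda$ or enlarge the graph.

Wang, Chakrabarti, Wang and Faloutsos \cite{Wang} proposed that the threshold for long survival on a general graph is $1/\rho$. Mean field theory makes the same prediction, see \cite{VOK,CPS}. Ganesh, Massouli\'e and Towsley \cite{GMT} proved one half of it:
$$
P(\tau>t)\le ne^{-(1-\lambda\rho)t}.
$$
Thus at $\lambda=(1-\ep)/\rho$ we have $\gamma\ge\ep$ and $E\tau=O(\log n)$. We say that the spectral threshold is \emph{sharp} for a sequence of graphs if the other half is true, that is, if
$$
\gamma\big((1+\ep)/\rho\big)\to0\qquad\hbox{for every $\ep>0$.}
$$

The sufficient condition for survival in \cite{GMT} is isoperimetric. It asks that $\lambda$ times the number of edges leaving any small set exceed the size of the set. This proves sharpness for complete graphs and dense Erd\H{o}s--R\'enyi graphs, and Cator and Don \cite{CatorDon} have refined the method on random graphs. However, it can reach $1/\rho$ only if $G$ has a subgraph whose minimum degree is close to $\rho$. On the complete bipartite graph $K_{k,l}$ with $k\le l$ it requires $\lambda>1/k$, while $1/\rho=1/\sqrt{kl}$. The lower bounds of Schapira and Valesin \cite{SV} hold on all connected graphs, but they require $\lambda$ to exceed the critical value of $\mathbb Z$, which is always larger than $1/\rho$.

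Some hypothesis is needed. On a star, $E\tau=O(\log n)$ at $\lambda=C/\rho$ for every $C$, see \cite{GMT}. Huang and Durrett \cite{HD} used precise estimates for stars to find periodic trees on which the critical value for local survival is of order $\sqrt{\log\Delta}/\rho$. In \cite{HD2} they tested the prediction on random graphs. For regular trees see Pemantle \cite{Pem} and Fernley \cite{Fernley}. On all of these trees a single star has an eigenvalue comparable to that of the whole graph. Our first result shows that nothing else can go wrong.

\begin{theorem}\label{nostar}
If $\Delta/\rho^2\to0$ then the spectral threshold is sharp. If $n\to\infty$ and $\rho^2/\Delta\ge(\log n)^3$, then at $\lambda=(1+\ep)/\rho$ we have $P(\tau>n^k)\to1$ for every $\ep>0$ and every $k$.
\end{theorem}

\noindent
The hypothesis holds if the average degree is much larger than $\sqrt\Delta$. It holds for $K_{k,l}$ if $k\to\infty$, however slowly. By \cite{CLV} it also holds for random power law graphs with exponent between 2 and $5/2$.

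A few large stars may be present without being responsible for $\rho$. The next result allows for this and gives a necessary and sufficient condition. For $a>0$, let $G^a$ be the graph that remains when we delete every vertex of degree larger than $a\rho(G)^2$. If no edges remain we put $\rho(G^a)=0$.

\begin{theorem}\label{iff}
The spectral threshold is sharp for a sequence of graphs if and only if
\beq\label{cond}
\rho(G^a)/\rho(G)\to1\qquad\hbox{for every $a>0$.}
\eeq
If \eqref{cond} fails, there are $\ep>0$ and a subsequence along which $\gamma\ge\ep$ and $E\tau\le(2/\ep)\log(n+1)$ at $\lambda=(1+\ep)/\rho$.
\end{theorem}

\noindent
A forest has $\rho\le2\sqrt\Delta$, so \eqref{cond} fails for every sequence of trees. It also fails if the degrees are bounded. Even in these cases the extinction rate becomes small on the scale $1/\rho$.

\begin{theorem}\label{order}
There is an absolute constant $R_0$ such that, on every graph, if $\lambda\le1$ and $\lambda\rho\ge R_0$ then $\gamma(\lambda)\le\exp(-\sqrt{\lambda\rho})$.
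\end{theorem}

\noindent
These are results about how long the process lives. The particles may be confined to a small part of the graph, as emphasized in \cite{Goltsev}, and we make no claim about their density. We leave two questions open.

\mn
{\bf Problem 1.} {\it Can $\sqrt M/\log M$ in Theorem \ref{lbsurv} below be replaced by $M$?}

\mn
Complete graphs show that this would be best possible.

\mn
{\bf Problem 2.} {\it On infinite transitive graphs with $\Delta/\rho^2\to0$, where $\rho$ is the norm of $A$ on $\ell^2$, is the critical value for local survival asymptotic to $1/\rho$?}

\subsection{The survival time on a fixed graph}

The theorems above follow from two estimates. The first, proved in Section \ref{sec:ub}, accounts for births that are wasted on occupied vertices. It is a rigorous form of the pair approximation of \cite{CVM,MF}. Bounds of the same kind can be found in Ogura and Preciado \cite{OP}.

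\begin{theorem}\label{ubsurv}
Let $D$ be the diagonal matrix of degrees and let $h$ be the largest eigenvalue of
$$
H=\lambda A-\frac{\lambda^2}{2+\lambda}D.
$$
If $h<1$ then $\gamma\ge1-h$ and $E\tau\le2\log(n+1)/(1-h)$.
\end{theorem}

The second estimate is the main work of the paper.

\begin{theorem}\label{lbsurv}
Let $0<\ep\le1$. There are $c,M_0>0$, depending only on $\ep$, with the following property. Suppose that $\lambda\rho\ge1+\ep$ and $\rho^2/\Delta\ge M\ge M_0$, and let $L=\exp(c\sqrt M/\log M)$. Then there is a vertex $x$ with
$$
P(\xi^x_t\ne\emptyset)\ge ce^{-t/L}\qquad\hbox{for all $t\ge0$.}
$$
Consequently $\gamma\le1/L$ and $P(\tau>t)\ge e^{-t/L}$.
\end{theorem}

The plan of the proof comes from Huang and Durrett \cite{HD}. In their construction a hub ignites its leaves, the leaves reoccupy the hub many times, and a second moment bound on paths that go out and come back returns a particle to the root. Our graphs have no star large enough to do this. The new observation is that the hub need not have large degree. In Section \ref{sec:hub} we choose a vertex $x$ and a time $T$ by maximizing a weighted count of closed walks, and we let the closed walks of duration about $T$ take the place of the leaves. Section \ref{sec:pairs} uses the maximality to bound second moments. Section \ref{sec:ign} shows that one particle at $x$ has a positive chance of producing a configuration that is almost sure to reoccupy $x$ many times. Section \ref{sec:lb} iterates this, and Section \ref{sec:thr} deduces Theorems \ref{nostar}--\ref{order}.

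\section{Upper bound on survival times}\label{sec:ub}

\begin{proof}[Proof of Theorem \ref{ubsurv}]
Let $p_y(t)=P(y\in\xi_t)$ and, for neighbors $y\sim z$, let $p_{yz}(t)=P(y,z\in\xi_t)$. Then
$$
p_y'=-p_y+\lambda\sum_{z\sim y}(p_z-p_{yz}),\qquad
p_{yz}'\ge-2p_{yz}+\lambda(p_y-p_{yz}).
$$
In the inequality we have kept only the births from $y$ onto $z$. Fix $0\le\theta<\min\{\gamma,1-h\}$ and let
$$
u_y=\int_0^\infty e^{\theta t}p_y(t)\,dt,\qquad u_{yz}=\int_0^\infty e^{\theta t}p_{yz}(t)\,dt.
$$
The integrands decay exponentially because $\theta<\gamma$. Integrating by parts gives
$$
(1-\theta)u_y=1+\lambda\sum_{z\sim y}(u_z-u_{yz}),\qquad (2+\lambda-\theta)u_{yz}\ge1+\lambda u_y.
$$
Hence $u_{yz}\ge\lambda u_y/(2+\lambda)$ and $(1-\theta)u_y\le1+(Hu)_y$. Multiplying by $u_y$ and summing, we get $(1-h-\theta)\sum u_y^2\le\sum u_y$. By the Cauchy--Schwarz inequality,
\beq\label{laplace}
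\int_0^\infty e^{\theta t}P(\tau>t)\,dt\le\sum_yu_y\le\frac n{1-h-\theta}.
\eeq
By \eqref{rate} the left side is at least $1/(\gamma-\theta)$. If $\gamma<1-h$, letting $\theta\uparrow\gamma$ gives a contradiction. So $\gamma\ge1-h$, and we may take $\theta=(1-h)/2$ in \eqref{laplace}. This gives $Ee^{\theta\tau}\le n+1$, and Jensen's inequality completes the proof.
\end{proof}

\section{Finding a hub}\label{sec:hub}

We now begin the proof of Theorem \ref{lbsurv}. By monotonicity we can assume that $\lambda\rho=1+\ep$. Put $\Lambda=\lambda A$ and $m=\sqrt M$. The operator norm of $\Lambda$ is $1+\ep\le2$, and $\lambda\le2$ since $\rho\ge1$. Until the end of Section \ref{sec:lb} all constants depend only on $\ep$, and $M$ is large in terms of $\ep$. Inequalities between matrices are entrywise.

The assumption on the degrees is used only through the bound
\beq\label{entries}
\Lambda^j(y,z)\le(1+\ep)^j/M\qquad\hbox{for all $y,z$ and all $j\ge1$.}
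\eeq
For $j=1$ this holds because $1\le\Delta/\rho\le\rho/M$. For $j\ge2$ it holds because
$$
A^j(y,z)=\langle A1_y,A^{j-2}A1_z\rangle\le\rho^{j-2}\Delta\le\rho^j/M.
$$

\subsection{Discrete time}

As in \cite{BG}, we approximate the contact process by oriented percolation. Let $1/\delta\ge4$ be an integer and let
$$
Q=(1-\delta)I+\delta\Lambda.
$$
Until the last step of the proof, all times are nonnegative multiples of $\delta$. Declare the bond from $(y,t)$ to $(z,t+\delta)$ open with probability $Q(y,z)$, independently for different bonds. A bond with $z\ne y$ is a \emph{jump}. Let $\FF_t$ be the $\sigma$-field generated by the bonds up to time $t$.

Let $\hat\xi^x_t$ be the set of $y$ such that an open path leads from $(x,0)$ to $(y,t)$. This is a Markov chain on a finite set. Its transition matrix is $I+\delta\LL+O(\delta^2)$, where $\LL$ is the generator of the contact process. So for a fixed graph, a fixed $x$ and a fixed integer $t$,
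\beq\label{limit}
P(\hat\xi^x_t\ne\emptyset)\to P(\xi^x_t\ne\emptyset)\qquad\hbox{as $\delta\to0$.}
\eeq
None of the constants below depends on $\delta$.

\subsection{The hub and its time scale}

Let $b(t)=(t+m)^{-2}$.

\begin{lemma}\label{hub}
There are a vertex $x$, a time $T\ge m/2$ and a number $\kappa>1+\ep\delta$ such that the matrices $B_t=(Q/\kappa)^{t/\delta}$ are positive definite and satisfy, for all $y,z$,
\begin{align*}
&(i)\ \ B_t(x,x)\ge T^{-2}\quad\hbox{for $t\le T$,}\\
&(ii)\ \ B_t(y,y)\le\min\{t^{-2},\,e^{-t}+1/M\}\quad\hbox{for $t>0$,}\\
&(iii)\ \ (\Lambda^iB_t)(y,z)\le16\,b(t)\quad\hbox{for $t\ge0$ and $i=1,2$.}
\end{align*}
\end{lemma}

\begin{proof}
The eigenvalues of $Q$ are at least $1-3\delta>0$, and the largest is $1+\ep\delta$. Considering the trace, we see that
$$
(1+\ep\delta)^k/n\le\max_yQ^k(y,y)\le(1+\ep\delta)^k.
$$
It follows that the numbers
$$
\kappa_k=\max_y\big[(k\delta)^2Q^k(y,y)\big]^{1/k}
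$$
exceed $1+\ep\delta$ for large $k$ and converge to $1+\ep\delta$. So the sequence has a largest term $\kappa>1+\ep\delta$. Suppose that it is attained at $k=T/\delta$ and $y=x$. Then $B_t(y,y)\le t^{-2}$ for all $y$ and $t>0$, with equality when $y=x$ and $t=T$. The eigenvalues of $Q/\kappa$ lie in $(0,1)$, so $B_t(x,x)$ decreases in $t$. This proves (i) and the first half of (ii).

Next, with $k=t/\delta$, expand
$$
\Lambda^iQ^k=\sum_{j=0}^k\binom kj(1-\delta)^{k-j}\delta^j\Lambda^{i+j}.
$$
By \eqref{entries}, the terms with $i+j\ge1$ contribute at most $2^i(1+\ep\delta)^k/M$ to each entry. The term with $i=j=0$ contributes at most $e^{-t}$. Taking $i=0$ gives the second half of (ii). At $y=x$ and $t=T$ it yields
$$
1\le T^2e^{-T}+T^2/M\le4e^{-2}+T^2/M,
$$
so $T\ge m/2$. Taking $i=1,2$ gives $(\Lambda^iB_t)(y,z)\le4/m^2$. We also have
$$
(\Lambda^iB_t)(y,z)=\langle B_t^{1/2}1_y,\Lambda^iB_t^{1/2}1_z\rangle\le4\sqrt{B_t(y,y)B_t(z,z)}\le4/t^2.
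$$
Since $\min\{m^{-2},t^{-2}\}\le4b(t)$, (iii) follows.
\end{proof}

We call $x$ the \emph{hub}. The lemma says that the weight of a path between two given points is small and summable in time, while at times of order $T$ the closed paths at $x$ attain this bound up to a constant. We have no upper bound on $T$ and will not need one.

\section{Counting pairs of paths}\label{sec:pairs}

The method of this section is the second moment count of open paths, used on $\mathbb Z^d$ by Cox and Durrett \cite{CoxDur}, who credit Kesten, and by Griffeath \cite{Grif}. Lemma \ref{hub} replaces the transience of random walk in their arguments.

Let $\zeta_t(y)$ be $\kappa^{-t/\delta}$ times the number of open paths from $(x,0)$ to $(y,t)$. Then $E\zeta_t(y)=B_t(x,y)$. The second moment
$$
V_t(y)=E\,\zeta_t(y)^2
$$
is a sum over ordered pairs of paths. In the weight of a pair, a bond from $v$ to $w$ gives a factor $B_\delta(v,w)$ if one path uses it and a factor $B_\delta(v,w)/\kappa$ if both do. Put $f(t)=e^{-\ep t/2}$ and note that $\kappa^{-t/\delta}\le f(t)$.

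Write $(\phi*\psi)(t)=\delta\sum_{s\le t}\phi(s)\psi(t-s)$. There is a constant $C_0$ such that, for all $t$ and $r$,
\beq\label{conv}
(b*b)(t)\le\frac{C_0}m\,b(t),\qquad
\delta\sum_{r\le s\le t}f(s)b(t-s)\le C_0e^{-\ep r/4}\,b(t).
\eeq
For the first bound, one of $s$ and $t-s$ is at least $t/2$, and we use $b(t/2)\le4b(t)$ and $\delta\sum_sb(s)\le2/m$. The second follows from $b(t-s)\le(1+s)^2b(t)$. With $r=0$ it says that $f*b\le C_0b$.

Finally let $\Gamma=\sum_{j\ge0}(\Lambda/4)^j$. This matrix commutes with $\Lambda$ and $B_t$ and has norm at most 2, so
\beq\label{Gamma}
I\le\Gamma,\qquad\Lambda\Gamma\le4\Gamma,\qquad(\Gamma B_t)(x,x)\le2B_t(x,x)\le2t^{-2}.
\eeq

\begin{lemma}\label{second}
There is a constant $C_1$ such that, with $g=f+C_1b$,
$$
V_t(y)\le g(t)\,(\Gamma B_t)(x,y)\qquad\hbox{for all $t$ and $y$.}
$$
\end{lemma}

\begin{proof}
For $r\ge2\delta$, let $S_r(v,w)$ be the total weight of the pairs of paths from $(v,0)$ to $(w,r)$ that are at different vertices at all intermediate times. Such paths share no bond. At least one of them starts with a jump, and at least one ends with a jump.

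The weights of jumps are the entries of $\delta\Lambda/\kappa$. This matrix is at most $2\delta\Lambda B_\delta$, since $B_\delta\ge(1-\delta)I/\kappa$. So the single paths from $(v,0)$ to $(w,r)$ that start with a jump have total weight at most $2\delta(\Lambda B_r)(v,w)$, and the same is true of those that end with a jump. Those that do both have total weight at most $4\delta^2(\Lambda^2B_r)(v,w)$. The two jumps are made either by the same path or by different paths, so Lemma \ref{hub}(iii) gives
\begin{align}
S_r(v,w)&\le8\delta^2\Big[(\Lambda^2B_r)(v,w)\,B_r(v,w)+(\Lambda B_r)(v,w)^2\Big]\nonumber\\
&\le128\,\delta^2b(r)\,\big((I+\Lambda)B_r\big)(v,w).\label{bubble}
\end{align}

Now consider two paths from $(x,0)$ to $(y,t)$. The pairs in which they are identical have total weight at most $f(t)B_t(x,y)$. Any other pair has a last separation: the paths are together at some time $s$, are apart until time $s+r$, and agree for the remaining time $u$. Regarding $V_s$ as a row vector, we get
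$$
V_t(y)\le f(t)B_t(x,y)+\sum_{s+r+u=t,\ r\ge2\delta}f(u)\,(V_sS_rB_u)(y).
$$
Suppose the lemma holds at all times before $t$. By \eqref{bubble} and \eqref{Gamma},
$$
(V_sS_rB_u)(y)\le640\,\delta^2g(s)b(r)\,(\Gamma B_t)(x,y),
$$
and therefore
$$
V_t(y)\le\big[f(t)+640\,(g*b*f)(t)\big]\,(\Gamma B_t)(x,y).
$$
By \eqref{conv}, $g*b*f\le C_0^2(1+C_1/m)\,b$. If $C_1=1280\,C_0^2$ and $m\ge C_1$, the bracket is at most $g(t)$. The lemma follows by induction.
\end{proof}

We will inspect the hub at $K$ equally spaced times. Let
$$
\ell=\lceil(4/\ep)\log m\rceil,\qquad K=\lfloor m/(4\ell)\rfloor,\qquad t_i=T-(K-i)\ell\quad\hbox{for $1\le i\le K$.}
$$
Since $T\ge m/2$, we have $T/2+\ell\le t_i\le T$. For $i<j$, let $W_{ij}$ be the contribution to $E\,\zeta_{t_i}(x)\zeta_{t_j}(x)$ from the pairs of paths that are at the same vertex at some time $\ge\ell$.

\begin{lemma}\label{late}
$V_{t_i}(x)\le CT^{-4}$ and $W_{ij}\le CT^{-4}/m$.
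\end{lemma}

\begin{proof}
Since $t_i\ge T/2$, we have $g(t_i)\le CT^{-2}$, and \eqref{Gamma} gives $(\Gamma B_{t_i})(x,x)\le8T^{-2}$. So the first bound follows from Lemma \ref{second}.

For the second, split each pair at the last point $(y,s)$ that the two paths have in common. Here $\ell\le s\le t_i$, and after time $s$ the paths share no bond. If $s=t_i$ then $y=x$. By Lemma \ref{hub}(ii), this case contributes at most
$$
V_{t_i}(x)\,B_{t_j-t_i}(x,x)\le CT^{-4}(e^{-\ell}+1/M)\le CT^{-4}/m.
$$
If $s<t_i$ then one of the paths jumps at its next step. The contribution of such an $s$ is at most
$$
2\delta\sum_yV_s(y)\Big[(\Lambda B_{t_i-s})(y,x)\,B_{t_j-s}(y,x)+B_{t_i-s}(y,x)\,(\Lambda B_{t_j-s})(y,x)\Big].
$$
Each of the two factors containing $\Lambda$ is at most $16\,b(t_i-s)$. By Lemma \ref{second}, the last display is at most
$$
32\,\delta\,g(s)\,b(t_i-s)\Big[(\Gamma B_{t_j})(x,x)+(\Gamma B_{t_i})(x,x)\Big]\le C\delta\,g(s)\,b(t_i-s)\,T^{-2}.
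$$
Now sum over $s\ge\ell$. Using \eqref{conv} and $e^{-\ep\ell/4}\le1/m$, the total is at most $Cb(t_i)T^{-2}/m\le CT^{-4}/m$.
\end{proof}

\section{Ignition at the hub}\label{sec:ign}

A particle at $x$ may die at once, so no estimate made at time 0 can give a probability close to 1. Lemma \ref{late} says that nearly all of the risk is over by time $\ell$. To turn this into an exponential bound we use Janson's inequality \cite{Janson}. We need it with weights, so we repeat the short proof.

\begin{lemma}\label{janson}
Let $U_e$ be finitely many independent variables with values in $\{0,1\}$. For a family of nonempty sets $\alpha$ of indices, let $Y_\alpha=\prod_{e\in\alpha}U_e$ and let $w_\alpha\ge0$. Put
$$
X=\sum_\alpha w_\alpha Y_\alpha,\qquad\mu=EX,\qquad\nu=\sum_{\alpha\cap\alpha'\ne\emptyset}w_\alpha w_{\alpha'}E(Y_\alpha Y_{\alpha'}).
$$
If $\mu>0$ then $P(X=0)\le\exp(-\mu^2/2\nu)$.
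\end{lemma}

\begin{proof}
Let $\psi(s)=Ee^{-sX}$ for $s\ge0$, and let $X_\alpha$ be the sum of the terms of $X$ whose sets meet $\alpha$. Then $X-X_\alpha$ is independent of $Y_\alpha$. Given $Y_\alpha=1$ the other variables are still independent, so Harris's inequality implies
$$
E(e^{-sX}\mid Y_\alpha=1)\ge E(e^{-sX_\alpha}\mid Y_\alpha=1)\,Ee^{-s(X-X_\alpha)}\ge\big[1-sE(X_\alpha\mid Y_\alpha=1)\big]\psi(s).
$$
Multiplying by $w_\alpha EY_\alpha$ and summing gives $-\psi'(s)\ge(\mu-s\nu)\psi(s)$. Hence $P(X=0)\le\psi(s)\le\exp(-s\mu+s^2\nu/2)$. Take $s=\mu/\nu$.
\end{proof}

Let $N$ be the number of $i\le K$ for which $x\in\hat\xi^x_{t_i}$.

\begin{lemma}\label{ignite}
There are constants $p,\beta\in(0,1)$ and an event $F\in\FF_\ell$ with $P(F)\ge p$ such that
$$
P(N<\beta K\mid\FF_\ell)\le e^{-\beta K}\qquad\hbox{on $F$.}
$$
\end{lemma}

\begin{proof}
Let $\chi_1,\dots,\chi_K$ be fair coins with values in $\{0,1\}$, independent of each other and of the bonds, and let
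$$
X=\sum_{i=1}^K\chi_i\,\zeta_{t_i}(x).
$$
Given $\FF_\ell$, this has the form required in Lemma \ref{janson}. A set $\alpha$ consists of a coin $\chi_i$ and the bonds of a path from some $(y,\ell)$ to $(x,t_i)$. Its weight is $\zeta_\ell(y)\kappa^{-(t_i-\ell)/\delta}$. The quantities $\mu$ and $\nu$ are now $\FF_\ell$-measurable random variables.

Lemma \ref{hub}(i) and Lemma \ref{late} give
$$
E\mu\ge\frac K{2T^2},\qquad E\mu^2\le EX^2\le K\sum_iV_{t_i}(x)\le\frac{CK^2}{T^4}.
$$
By the Paley--Zygmund inequality there is a constant $p>0$ such that $P(\mu\ge K/(4T^2))\ge2p$. Two sets with different coins intersect only if their paths share a bond after time $\ell$. Since $K\le m$, it follows that
$$
E\nu\le\sum_iV_{t_i}(x)+2\sum_{i<j}W_{ij}\le\frac{C_2K}{T^4}.
$$
By Markov's inequality, the event
$$
F=\Big\{\mu\ge\frac K{4T^2},\ \ \nu\le\frac{C_2K}{pT^4}\Big\}
$$
has probability at least $p$. On $F$ the powers of $T$ cancel in $\mu^2/2\nu$, which is therefore at least $2\beta K$ for a constant $\beta\in(0,1)$. Given all the bonds, $X=0$ with probability $2^{-N}$. So on $F$, Lemma \ref{janson} gives $E(2^{-N}\mid\FF_\ell)\le e^{-2\beta K}$, and hence
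$$
P(N<\beta K\mid\FF_\ell)\le2^{\beta K}e^{-2\beta K}\le e^{-\beta K}.
$$
This proves the lemma.
\end{proof}

\section{Lower bound on survival times}\label{sec:lb}

We can now finish the proof of Theorem \ref{lbsurv}. Let $F_s$ be the event $F$ shifted forward by time $s$, so that it depends only on the bonds between times $s$ and $s+\ell$. Say that the hub \emph{ignites} at time $s$ if $x\in\hat\xi^x_s$ and $F_s$ occurs.

\mn
{\bf Step 1. One ignition leads to another.}

\mn
Suppose that the hub ignites at time $s$, and condition on $\FF_{s+\ell}$. Call $i$ a \emph{trial} if $x\in\hat\xi^x_{s+t_i}$. By Lemma \ref{ignite}, applied to the paths that start at $(x,s)$, the probability of fewer than $\beta K$ trials is at most $e^{-\beta K}$.

Whether $i$ is a trial is known at time $s+t_i$. The event $F_{s+t_i}$ is independent of $\FF_{s+t_i}$, and it is decided by time $s+t_i+\ell$, before the next trial starts. So each trial produces an ignition with conditional probability at least $p$, whatever has happened earlier. The probability that there are at least $\beta K$ trials and all of them fail is therefore at most $(1-p)^{\beta K}$. We conclude that the hub ignites at one of the times $s+t_i$ with conditional probability at least $1-q$, where
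$$
q=e^{-\beta K}+(1-p)^{\beta K}.
$$

\mn
{\bf Step 2. Repeating the cycle.}

\mn
On $F$ put $s_0=0$, and let $s_{k+1}$ be the first of the times $s_k+t_i$ at which the hub ignites. If there is no such time the sequence stops. The event $\{s_k=s\}$ belongs to $\FF_{s+\ell}$, so Step 1 shows that $s_k$ is defined with probability at least $p(1-q)^k$. Since $s_k\ge k$,
\beq\label{disc}
P(\hat\xi^x_k\ne\emptyset)\ge p(1-q)^k\qquad\hbox{for all integers $k\ge0$.}
\eeq

\mn
{\bf Step 3. Returning to continuous time.}

\mn
The hub may depend on $\delta$, but $p$ and $q$ do not. The graph is finite, so we can let $\delta\to0$ along a sequence for which the hub is always the same vertex $x$. By \eqref{limit}, the bound \eqref{disc} then holds for $\xi^x_k$. When $M$ is large we have $q\le1/2$, so for all real $t\ge0$
$$
P(\xi^x_t\ne\emptyset)\ge p(1-q)^{t+1}\ge(p/2)\,e^{-2qt}.
$$
Finally, $K$ is at least a constant times $\sqrt M/\log M$. Hence $2q\le\exp(-c\sqrt M/\log M)$ if $c$ is small and $M$ is large. This proves the first assertion of Theorem \ref{lbsurv}. The others follow from $P(\tau>t)\ge P(\xi^x_t\ne\emptyset)$ and \eqref{rate}.\qed

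\section{Locating the threshold}\label{sec:thr}

\subsection{Proof of Theorems \ref{nostar} and \ref{iff}}

Theorem \ref{nostar} follows from Theorem \ref{lbsurv}. For its second part take $M=(\log n)^3$ and note that $\log L/\log n\to\infty$.

Turning to Theorem \ref{iff}, suppose that \eqref{cond} holds. Fix $0<\ep\le1$ and a small $a>0$, and let $\lambda=(1+\ep)/\rho$. The degrees in $G^a$ are at most $a\rho^2$, and far enough along the sequence
$$
\lambda\rho(G^a)\ge1+\ep/2,\qquad\rho(G^a)^2\ge\rho^2/2.
$$
So Theorem \ref{lbsurv} applies to $G^a$, with $\ep/2$ in place of $\ep$ and $M=1/(2a)$. The extinction rate of $G$ is at most that of $G^a$, which gives
$$
\limsup\gamma(\lambda)\le\exp(-c\sqrt M/\log M).
$$
Letting $a\to0$ shows that the threshold is sharp.

Suppose now that \eqref{cond} fails. Making $a$ smaller can only decrease $\rho(G^a)$. So there is an $a\in(0,1)$ such that $\rho(G^a)\le(1-a)\rho$ along a subsequence. Let $\ep=a^3/128$ and $\lambda=(1+\ep)/\rho$. Since $\lambda\le2$, we have $\lambda^2/(2+\lambda)\ge1/(4\rho^2)$.

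Write a unit vector as $v=v_1+v_2$, where $v_1$ is supported on $G^a$ and $v_2$ on the deleted vertices. If $\|v_2\|\le a/4$ then
$$
\langle v,Av\rangle=\langle v_1,Av_1\rangle+\langle v_2,A(v+v_1)\rangle\le(1-a)\rho+2\rho\|v_2\|\le(1-a/2)\rho,
$$
so $\langle v,Hv\rangle\le(1+\ep)(1-a/2)\le1-\ep$. If $\|v_2\|>a/4$ then $\langle v,Dv\rangle\ge a^3\rho^2/16$, so
$$
\langle v,Hv\rangle\le1+\ep-a^3/64=1-\ep.
$$
Thus $h\le1-\ep$, and Theorem \ref{ubsurv} completes the proof.\qed

\subsection{Proof of Theorem \ref{order}}

If $\rho^2/\Delta$ is not large, we can use an ordinary star as the hub. The next lemma is a crude form of the star estimates in \cite{BBCS,ChaDur,HD}. We prove it with their exponential test function because we need it as a bound on $\gamma$.

\begin{lemma}\label{star}
On a star with $k$ leaves, if $\lambda\le1$ and $\lambda^2k\ge10$ then $\gamma\le3\exp(-\lambda^2k/100)$.
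\end{lemma}

\begin{proof}
Let $z=1/(1+\lambda/4)$, so that $1-z\ge\lambda/5$, and let $J=\lceil\lambda k/10\rceil$. In a state with $j$ occupied leaves, let $\phi=z^{\min\{j,J\}}$ if the center is occupied and $\phi=2z^{\min\{j,J\}}$ if it is vacant.

If the center is vacant then $\LL\phi/\phi\le\lambda j/4-\lambda j/2\le0$. If it is occupied and $j<J$ then
$$
\LL\phi/\phi=1+\lambda j/4-\lambda(1-z)(k-j)\le1+\lambda^2k\Big(\frac1{40}-\frac9{50}\Big)\le0.
$$
If it is occupied and $j\ge J$ then
$$
\LL\phi\le(1+\lambda J/4)\,e^{-\lambda J/5}\le3e^{-\lambda J/10}\le r,\qquad\hbox{where $r=3e^{-\lambda^2k/100}$.}
$$
The function $2-\phi$ takes values in $[0,2]$, vanishes on the empty state, and is at least 1 when the center is occupied. Hence $\LL(2-\phi)\ge-r(2-\phi)$ in every state, and
$$
2P(\tau>t)\ge E\big(2-\phi(\xi_t)\big)\ge e^{-rt}.
$$
This gives $\gamma\le r$.
\end{proof}

Let $R=\lambda\rho$ be large. If $\rho^2/\Delta\ge R^{4/3}$, then Theorem \ref{lbsurv} with $\ep=1$ and $M=R^{4/3}$ gives $\gamma\le\exp(-cR^{2/3}/\log R)$ for an absolute constant $c>0$. Otherwise $\lambda^2\Delta>R^{2/3}$. In that case Lemma \ref{star}, applied to the star at a vertex of maximum degree, gives $\gamma\le3\exp(-R^{2/3}/100)$. Both bounds are smaller than $e^{-\sqrt R}$ once $R$ exceeds an absolute constant.\qed

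\end{document}
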